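\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\Tol}{Tol}
\DeclareMathOperator{\com}{com}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\var}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Higher Commutator Theory beyond\\ Congruence Modular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

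\begin{document}
\maketitle

\begin{abstract}
We show that the basic properties of the modular commutator (symmetry, additivity, the homomorphism property and the two term condition) hold in every arity throughout an arbitrary variety as soon as they hold in arity two. For an algebra with a Taylor term the same is true with no assumption on the rest of its variety. In a variety with a difference term, an algebra has these properties exactly when its own congruence lattice is modular.
\end{abstract}

\section{Introduction}

This article is about the range of validity of the basic laws of the higher commutator. These laws are known for congruence modular varieties, where they are derived from Day terms. We show that in any variety whatsoever they follow from the same laws for the binary commutator.

The binary theory grew out of the commutator of normal subgroups. Smith \cite{smith} extended that operation to Mal'cev varieties, and Hagemann and Herrmann \cite{hh} to congruence modular varieties; see \cite{fm}. The modular commutator is symmetric, distributes over joins, and is preserved by surjective homomorphisms. Kiss \cite{kiss} added that its defining term condition can be replaced by a condition on two terms. Lipparini \cite{lip} and Kearnes \cite{kdiff} recovered parts of the theory from a weak or ordinary difference term, and \cite{lip} also treats single algebras with a modular congruence lattice. Varieties with a Taylor term are studied in \cite{ks,kk}. Kearnes \cite{krel} proved that such a variety must be modular if its binary commutator is additive. He also observed that in general these laws are not described by a Mal'cev condition, since they hold for sets.

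Commutators of higher arity were introduced by Bulatov \cite{bul}. They are not determined by the binary commutator, even for expanded groups. Aichinger and Mudrinski \cite{am} established their laws for Mal'cev varieties. Moorhead \cite{moor} proved symmetry, additivity, the homomorphism property and the two term condition for modular varieties, and Wires \cite{wires} supplied the inequality for nested commutators. Moorhead then defined the hypercommutator, which is symmetric and satisfies the nested inequality in every algebra. It agrees with Bulatov's commutator at constant sequences in Taylor algebras \cite{hyper} and at all sequences in modular varieties \cite{hkt}. To our knowledge, the existing proofs of unrestricted additivity and of the homomorphism property all assume that the whole variety is modular.

Our main result, Theorem \ref{main}, replaces that assumption by a necessary and sufficient one: \emph{the laws hold in all arities throughout a variety if and only if they hold in arity two.} Given a Taylor term, it is enough that the binary commutator of the one algebra under consideration is symmetric and has the homomorphism property. Theorem \ref{second} shows that any other arity may then take the place of two, and that in a variety with a difference term the laws hold for $\A$ if and only if $\Con(\A)$ is modular. It also extends Kearnes's converse to every arity. Two finite examples show that, in the absence of a Taylor term, we can neither omit the two term condition from the hypothesis nor restrict the hypothesis to a single algebra.

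The proof examines one pair of elements at a time. Congruences that do not centralize the pair are handled by the binary commutator. For those that do, we use a version of Moorhead's rotations of matrices \cite{moor,hyper}. The use of Taylor identities for such a purpose goes back to Kearnes and Szendrei \cite{ks}. The step that permits arbitrary varieties is Proposition \ref{flexV}, which extracts the necessary identities from the binary laws themselves.

Section 2 states the results and constructs the rotations. Sections 3--5 prove Theorem \ref{main}, Section 6 proves Theorem \ref{second}, and Section 7 contains the examples.

\section{Preliminaries}

\subsection{Background}

Throughout, $\var$ is a variety, $\A\in\var$, and $T=(\theta_0,\dots,\theta_{k-1})$ is a sequence of congruences of $\A$. We identify $k$ with $\{0,\dots,k-1\}$. For nonempty $I\subseteq k$, the subsequence indexed by $I$ is $T_I$. For $\delta\in\Con(\A)$, the sequence of congruences $(\theta_i\vee\delta)/\delta$ of $\A/\delta$ is $T/\delta$. The equality relation is written $0$.

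A \textbf{cube} is an element $h\in A^{2^k}$. Its vertices are $h_f$ for $f\in 2^k$, and $\one\in2^k$ is the constant function with value $1$. A \textbf{$(j)$-line} of $h$ is a pair $(h_f,h_{f'})$ where $f(j)=0$, $f'(j)=1$, and $f,f'$ agree elsewhere. The one with $f'=\one$ is the \textbf{pivot} line and the others are \textbf{supporting} lines. A \textbf{$T$-matrix} is a cube of the form
\[
h_f=t(\ba_0^{f(0)},\dots,\ba_{k-1}^{f(k-1)}),
\]
where $t$ is a polynomial and $\ba_i^0\equiv_{\theta_i}\ba_i^1$ are tuples. The $T$-matrices form a subalgebra $M(T)$ of $\A^{2^k}$, generated by those that depend on a single coordinate.

\begin{defn}
Let $k\ge2$ and $\delta\in\Con(\A)$. We write $C(T;j;\delta)$ if every $T$-matrix whose supporting $(j)$-lines lie in $\delta$ has its pivot $(j)$-line in $\delta$. The least such $\delta$ is $[T]_j$. We omit $j$ when $j=k-1$, and call $[T]$ the \textbf{$k$-ary commutator}. The \textbf{two term condition} $C_{tt}(T;\delta)$ says that two $T$-matrices that are $\delta$-related at every $f\ne\one$ are also $\delta$-related at $\one$.
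\end{defn}

In every algebra, $C_{tt}(T;\delta)$ implies $C(T;j;\delta)$, and
\begin{enumerate}
\item[(1)] $[T]\le\theta_0\wedge\dots\wedge\theta_{k-1}$,
\item[(2)] $[T]$ is monotone in each argument,
\item[(3)] $[\theta_0,\dots,\theta_{k-1}]\le[\theta_1,\dots,\theta_{k-1}]$ for $k\ge3$.
\end{enumerate}
We study the following properties of the $k$-ary commutator of $\A$. Each is to hold for all congruences of $\A$.
\begin{enumerate}
\item[(4)] $[T]$ does not depend on the order of $T$ (Symmetry).
\item[(5)] $[\bigvee_\lambda\gamma_\lambda,\theta_1,\dots,\theta_{k-1}]=\bigvee_\lambda[\gamma_\lambda,\theta_1,\dots,\theta_{k-1}]$ (Additivity).
\item[(6)] $[T/\pi]=([T]\vee\pi)/\pi$ (Homomorphism property).
\item[(7)] $C(T;\delta)$ holds if and only if $[T]\le\delta$.
\item[(8)] $[[\theta_0,\dots,\theta_{m-1}],\theta_m,\dots,\theta_{k-1}]\le[T]$ for $2\le m<k$.
\item[(9)] $C(T;\delta)$ holds if and only if $C_{tt}(T;\delta)$ holds.
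\end{enumerate}

A \textbf{Taylor term} is an idempotent term $t$ that satisfies, for each place $i$, an identity $t(\mathbf u)\approx t(\mathbf u')$ in the variables $x,y$ with $u_i=x$ and $u'_i=y$. A \textbf{difference term} for $\var$ is a term $d$ such that $d(x,x,y)\approx y$, and $d(a,b,b)\equiv_{[\theta,\theta]}a$ whenever $(a,b)$ lies in a congruence $\theta$ of a member of $\var$. Modular varieties have a difference term, and varieties with a difference term have a Taylor term; see \cite{fm,ks}.

\begin{thm}\label{main}
Let $\A\in\var$, and assume one of the following.
\begin{enumerate}
\item[\textup{(V)}] The binary commutator of every member of $\var$ satisfies \textup{(6)} and \textup{(9)}.
\item[\textup{(T)}] $\var$ has a Taylor term, and the binary commutator of $\A$ satisfies \textup{(4)} and \textup{(6)}.
\end{enumerate}
Then the $k$-ary commutator of $\A$ satisfies \textup{(4)--(9)} for every $k\ge2$.
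\end{thm}

\begin{thm}\label{second}
Let $\var$ have a Taylor term, let $\A\in\var$, and fix $k\ge2$.
\begin{enumerate}
\item[\textup{(a)}] If the $k$-ary commutator of $\A$ satisfies \textup{(4)} and \textup{(6)}, then \textup{(4)--(9)} hold for $\A$ in all arities, and $\Con(\A)$ is modular.
\item[\textup{(b)}] If $\var$ has a difference term, then \textup{(4)--(9)} hold for $\A$ in all arities if and only if $\Con(\A)$ is modular.
\item[\textup{(c)}] If any one of \textup{(5), (6), (7), (9)} holds for the $k$-ary commutator throughout $\var$, then $\var$ is congruence modular.
\end{enumerate}
\end{thm}

A modular variety satisfies both (V) and (T) by \cite{fm,kiss}, so Theorem \ref{main} contains the four laws proved in \cite{moor}.

\begin{rem}\label{basic}
We record three elementary facts.

(a) Property (9) implies (4), because $C_{tt}$ is symmetric. Property (6) is equivalent to the implication
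\[
[T]\le\delta\ \Longrightarrow\ [T/\delta]=0,
\]
and so it implies (7). Indeed, the preimage of $[T/\pi]$ is the least $\delta\ge\pi$ with $C((\theta_i\vee\pi)_{i\in k};\delta)$. Any such $\delta$ contains $[T]\vee\pi$, and the implication shows that $[T]\vee\pi$ is such a $\delta$. Each of (V) and (T) passes from $\A$ to its quotients.

(b) For $\beta,\delta\in\Con(\A)$, let $(\delta:\beta)$ be the set of pairs $(a,b)$ such that
\[
p(a,\bc)\equiv_\delta p(a,\bd)\iff p(b,\bc)\equiv_\delta p(b,\bd)
\]
for all polynomials $p$ and all $\bc\equiv_\beta\bd$. This is a congruence containing $\delta$. By changing one variable at a time we see that $C(\alpha,\beta;\delta)$ holds exactly when $\alpha\le(\delta:\beta)$.

(c) If $[\alpha,\beta]\le\delta$ always implies $C(\beta,\alpha;\delta)$ in $\A$, then the binary commutator satisfies (4) and (6). Taking $\delta=[\alpha,\beta]$ gives (4). Hence $[\alpha,\beta]\le\delta$, $C(\alpha,\beta;\delta)$ and $C(\beta,\alpha;\delta)$ are equivalent. By (b) we may join $\delta$ first to $\alpha$ and then to $\beta$, which gives (6).
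\end{rem}

\subsection{Matrices and Centralization}

Here we allow $k=1$. Write $h=(a,b)_i$ if $a$ and $b$ are the faces of $h$ on which coordinate $i$ equals $0$ and $1$, respectively, and put
\[
\rho_i^0h=(a,a)_i,\qquad \rho_i^1h=(b,b)_i,\qquad \sigma_ih=(b,a)_i.
\]
A \textbf{$k$-tolerance} is a subalgebra $Q\le\A^{2^k}$ that contains the constant cubes and is closed under these maps. Each $M(T)$ is an example, and a $1$-tolerance is an ordinary tolerance. The set
\[
Q\circ_iQ=\{(a,c)_i:(a,b)_i,(b,c)_i\in Q\text{ for some }b\}
\]
is a $k$-tolerance containing $Q$. We apply this construction repeatedly, running cyclically through the coordinates, and call the union $\widehat Q$. If $Q$ is the image of $M(T)$ modulo $\delta$, then $Q\subseteq M(T/\delta)$ and $\widehat Q$ contains the generators of $M(T/\delta)$. Therefore
\begin{equation}\label{closure}
\widehat Q=\widehat{M(T/\delta)}.\tag{$*$}
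\end{equation}

A $k$-tolerance $Q$ determines two kinds of ordinary tolerance:
\begin{align*}
P_j(Q)&=\{\text{pivot $(j)$-lines of cubes in $Q$ whose supporting $(j)$-lines are constant}\},\\
D(Q)&=\{(g_\one,h_\one):g,h\in Q\text{ agree at all }f\ne\one\}.
\end{align*}
Comparing $h$ with $\rho_j^0h$ shows that $P_j(Q)\subseteq D(Q)$. Set
\[
P_j(T)=P_j(M(T)),\qquad D(T)=D(M(T)),\qquad H(T)=D(\widehat{M(T)}).
\]
Then $P_j(T)\subseteq D(T)\subseteq H(T)$, and all three equal $\theta_0$ when $k=1$. For $k\ge2$ we have $P_j(T)\subseteq[T]_j$, and the conditions $C(T;j;0)$ and $C_{tt}(T;0)$ say that $P_j(T)=0$ and $D(T)=0$. Restriction to a face gives $D(T)\subseteq D(T_I)$ and $H(T)\subseteq H(T_I)$. The quotient map sends $D(T)$ into $D(T/\delta)$ and $H(T)$ into $H(T/\delta)$.

If $(a,b)_j$ and $(a,c)_j$ belong to $\widehat{M(T)}$, so does $(b,c)_j$. Thus $H(T)=P_j(\widehat{M(T)})$, which is Moorhead's description of the hypercommutator. We quote the following.

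\begin{prop}[Moorhead \cite{hyper}]\label{hyp}
In every algebra, $H(T)$ is a congruence containing $[T]$, and $H(H(T),U)\le H(T,U)$ for all nonempty sequences of congruences $T$ and $U$.
\end{prop}

A pair $(s,v)$ is \textbf{nontrivial} if $s\ne v$. An \textbf{image} of $(s,v)$ is a pair $(u(s),u(v))$ with $u$ a unary polynomial. The least tolerance containing $(s,v)$ is
\[
\Tol(s,v)=\{(p(s,v),p(v,s)):p\text{ a binary polynomial}\}.
\]

\begin{defn}
A congruence $\theta$ \textbf{centralizes} $(s,v)$ if $p(s,v,\ba)=p(v,s,\ba)$ implies $p(s,v,\bb)=p(v,s,\bb)$ for all polynomials $p$ and all $\ba\equiv_\theta\bb$.
\end{defn}

In that case $\theta$ centralizes every pair in $\Tol(s,v)$. The congruences that centralize a given pair are closed under joins. If $[\theta,\gamma]=0$, then $\theta$ centralizes every pair in $\gamma$.

\begin{lem}\label{nest}
Let $j\in I\subseteq k$ and let $(s,v)\in P_j(T_I)$ be nontrivial. If no $\theta_i$ with $i\notin I$ centralizes a nontrivial pair of $\Tol(s,v)$, then $P_j(T)\ne0$.
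\end{lem}

\begin{proof}
Let $h$ witness $(s,v)\in P_j(T_I)$, and let $i\notin I$. Choose $p$ and $\ba\equiv_{\theta_i}\bb$ with $p(s,v,\ba)=p(v,s,\ba)$ and $p(s,v,\bb)\ne p(v,s,\bb)$. The $T_{I\cup\{i\}}$-matrix
\[
\big(p(h,\sigma_jh,\ba),\ p(h,\sigma_jh,\bb)\big)_i
\]
has constant supporting $(j)$-lines. Its pivot line is a nontrivial pair of $\Tol(s,v)$. Repeat until all coordinates have been added.
\end{proof}

\subsection{Shift Polynomials and Rotations}

\begin{defn}
Let $p(z,w_1,w_2,w_3,w_4,\be)$ be a term such that $\var$ satisfies
\[
p(x,x,x,y,y,\be)\approx p(y,x,y,x,y,\be).
\]
Substituting elements of $\A$ for the variables $\be$ gives a \textbf{shift polynomial} $p$ of $\A$. It \textbf{separates} $(s,v)$ if $p(s,s,s,s,s)\ne p(v,s,s,s,s)$. A nontrivial pair of a congruence $\theta$ is \textbf{$\theta$-flexible} if it is centralized by $\theta$ and each of its nontrivial images is separated by a shift polynomial.
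\end{defn}

Shift polynomials of a quotient of $\A$ lift to shift polynomials of $\A$. If $p$ separates a $\theta$-flexible pair $(s,v)$, then $p(s,\bw)\ne p(v,\bw)$ for all $\bw$ with entries in the $\theta$-class of $s$. The reverse and the nontrivial images of a $\theta$-flexible pair are therefore $\theta$-flexible.

Given a shift polynomial $p$, a coordinate $l$, and cubes $g,h$, define
\[
h*_lg=p(h,\rho_l^0g,g,\sigma_lg,\rho_l^1g).
\]
This operation preserves every $k$-tolerance. If $(a,b)$ and $(x,y)$ are corresponding $(l)$-lines of $h$ and $g$, then the corresponding line of $h*_lg$ is
\[
\big(p(a,x,x,y,y),\ p(b,x,y,x,y)\big).
\]
It is constant if the two given lines are equal, or if both are constant. We denote by $\com(s,v)$ the cube with value $v$ at $\one$ and value $s$ elsewhere.

\begin{lem}\label{flat}
Let $Q$ be a $k$-tolerance, $k\ge1$, each of whose cubes has its vertices in one $\theta$-class. Every $\theta$-flexible pair in $D(\widehat Q)$ has a nontrivial image $(s',v')$ with $\com(s',v')\in Q$ and $\com(v',s')\in Q$.
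\end{lem}

\begin{proof}
First let $(s,v)\in D(Q)$ be $\theta$-flexible, with witnesses $g,h$. Choose a shift polynomial that separates $(s,v)$, and replace $g,h$ by $g*_lg$ and $h*_lg$. The new cubes agree away from $\one$, and their values at $\one$ form a nontrivial image of $(s,v)$. The cube $g*_lg$ is independent of coordinate $l$, and of every coordinate of which $g$ was independent. After doing this for each $l\in k$, the first cube is constant. The second is then $\com(s',v')$ for a nontrivial image $(s',v')$.

Next let $(s,v)\in D(Q\circ_iQ)$ be $\theta$-flexible. The first paragraph, applied to $Q\circ_iQ$, gives $\com(s',v')=(a,c)_i$ with $(a,b)_i,(b,c)_i\in Q$. The cubes $(b,a)_i$ and $(b,c)_i$ show that $(s',v')\in D(Q)$. By induction, every $\theta$-flexible pair in $D(\widehat Q)$ has a nontrivial image $(s',v')$ with $\com(s',v')\in Q$.

Finally, apply the first paragraph to $(v',s')$. This gives a unary polynomial $u$ with $u(s')\ne u(v')$ and $\com(u(v'),u(s'))\in Q$. Since $Q$ is closed under $u$, it also contains $\com(u(s'),u(v'))$.
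\end{proof}

The next lemma plays the part of the iterated shift rotations of \cite{moor}.

\begin{lem}\label{rot}
Let $l\in k$ and $\delta\in\Con(\A)$, and let $(s,v)$ be a $\theta$-flexible pair of $\A/\delta$. There is a map $R:A^{2^k}\to A^{2^k}$, composed of polynomials of $\A$ and the maps $\rho_i^0,\rho_i^1,\sigma_i$, such that
\begin{enumerate}
\item[\textup{(a)}] the supporting $(l)$-lines of $R(h)$ are constant for every $h$, and
\item[\textup{(b)}] if $h$ equals $\com(s,v)$ modulo $\delta$, then the pivot $(l)$-line of $R(h)$ is not in $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be a composite of the maps $R_j(h)=h*_l\rho_j^0h$, one for each $j\ne l$. The map $R_j$ makes constant all $(l)$-lines in the face where coordinate $j$ is $0$, and the later maps keep them constant. So (a) holds for any choice of shift polynomials. Modulo $\delta$, the map $R_j$ sends $\com(s,v)$ to
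\[
\com\big(p(s,s,s,s,s),\,p(v,s,s,s,s)\big).
\]
At each step, take $p$ to be a lift of a shift polynomial that separates the current pair. This gives (b).
\end{proof}

\begin{lem}\label{lift}
Let $\theta$ be the join of the entries of $T/\delta$. If $H(T/\delta)$ contains a $\theta$-flexible pair, then $P_l(T)\not\subseteq\delta$ for every $l\in k$.
\end{lem}

\begin{proof}
By \eqref{closure} and Lemma \ref{flat}, some $h\in M(T)$ equals $\com(s,v)$ modulo $\delta$, where $(s,v)$ is $\theta$-flexible. The matrix $R(h)$ of Lemma \ref{rot} gives the required pair.
\end{proof}

\subsection{Existence of Shift Polynomials}

\begin{lem}\label{flexT}
If $\var$ has a Taylor term, then every nontrivial pair of $\theta$ that is centralized by $\theta$ is $\theta$-flexible.
\end{lem}

\begin{proof}
The hypothesis passes to nontrivial images, so it suffices to separate the given pair $(s,v)$. Let $t$ be a Taylor term. In passing from $t(s,\dots,s)=s$ to $t(v,\dots,v)=v$ one place at a time, the value changes at some place $i$. Since $\theta$ centralizes $(s,v)$, changing only the $i$th argument of $t(s,\dots,s)$ to $v$ also changes the value. Let $t(\mathbf u)\approx t(\mathbf u')$ be the identity for this place. Put $z$ in place $i$, and in each other place $m$ put $w_1,w_2,w_3$ or $w_4$ according as $(u_m,u'_m)$ is $(x,x),(x,y),(y,x)$ or $(y,y)$. The result is a shift polynomial that separates $(s,v)$.
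\end{proof}

Under (V) we use the following observation. If two congruences of a member of $\var$ have trivial meet, then by (1), (7) and (9) they satisfy both $C$ and $C_{tt}$ modulo every congruence. We also use a consequence of Mal'cev's description of congruence generation: if a nontrivial pair $(a,b)$ lies in $\Cg(X)$, then some pair of $X$ has a nontrivial image with $a$ as one of its entries.

\begin{lem}\label{cancel}
Assume \textup{(V)}. Let $t(\bx,\by)$ be a term and let $\bc\equiv_\theta\bd$. Suppose that the pair $(t(\bb,\bc),t(\bb,\bd))$ is nontrivial and centralized by $\theta$. Then there is a term $q$ such that $\var$ satisfies
\[
q(t(\bx,\by),\bx,\bx',\by)\approx t(\bx',\by),
\]
and $q(z,\bb,\bb,\bc)$ takes different values at the two entries of this pair.
\end{lem}

\begin{proof}
Let $\F\in\var$ be free on $\bx,\bx',\by$. Let $\B\le\F\times\A$ be generated by the tuples of pairs
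\[
X=(\bx,\bb),\quad X'=(\bx',\bb),\quad Y=(\by,\bc),\quad Y'=(\by,\bd).
\]
One projection kernel relates $X$ to $X'$, and the other relates $Y$ to $Y'$. By the observation, the nontrivial pair $(t(X',Y),t(X',Y'))$ lies in the congruence generated by $(t(X,Y),t(X,Y'))$. So for some term $r$, the polynomial $r(z,X,X',Y,Y')$ maps the latter pair to a nontrivial pair having $t(X',Y)$ as an entry.

The first coordinate gives $r(t(\bx,\by),\bx,\bx',\by,\by)=t(\bx',\by)$ in $\F$. The second shows that $r(z,\bb,\bb,\bc,\bd)$ takes different values at $t(\bb,\bc)$ and $t(\bb,\bd)$. By centralization, so does $r(z,\bb,\bb,\bc,\bc)$. Set $q(z,\bx,\bx',\by)=r(z,\bx,\bx',\by,\by)$.
\end{proof}

The lemma also applies to a polynomial $t$, once its constants are appended to both $\bc$ and $\bd$.

\begin{prop}\label{flexV}
Assume \textup{(V)}. Every nontrivial pair of $D(\theta,\theta)$ that is centralized by $\theta$ is $\theta$-flexible.
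\end{prop}

\begin{proof}
Again it suffices to separate the given pair $(s,v)$. If a shift polynomial $p$ separates $(u(s),u(v))$, then $p(u(z),u(w_1),\dots,u(w_4))$ is a shift polynomial that separates $(s,v)$. So we may replace $(s,v)$ by a nontrivial image at any time.

\emph{Step 1: we may assume that $(s,v)\in P_1(\theta,\theta)$.}
Let $g,h\in M(\theta,\theta)$ witness $(s,v)\in D(\theta,\theta)$. By concatenating tuples we can write $g=t(X,Y)$ and $h=t'(X,Y)$ for polynomials $t,t'$. Here $X$ and $Y$ are tuples of matrices that depend only on coordinate $0$ and only on coordinate $1$, respectively. Let $\B\le M(\theta,\theta)^2$ consist of the pairs of matrices whose eight entries lie in one $\theta$-class. One projection kernel of $\B$ relates $(X,X)$ to $(\rho_0^1X,X)$, and the other relates $(Y,Y)$ to $(Y,\rho_1^1Y)$. Evaluating $t$ at these tuples gives the four elements
\[
g_{[1]}=(g,g),\quad g_{[2]}=(\rho_0^1g,g),\quad g_{[3]}=(g,\rho_1^1g),\quad g_{[4]}=(\rho_0^1g,\rho_1^1g),
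\]
and $t'$ gives the analogous elements $h_{[m]}$. By the two term condition for the projection kernels, the nontrivial pair $(g_{[4]},h_{[4]})$ lies in the congruence generated by the pairs $(g_{[m]},h_{[m]})$ with $m\le3$. Hence a unary polynomial $u$ of $\B$ maps one of these three pairs to a nontrivial pair having $g_{[4]}$ as an entry.

At each of the eight positions, $(g_{[m]},h_{[m]})$ is either constant or equal to $(s,v)$. At these positions $u$ acts by polynomials $r(z,\bw)$, with a fixed term $r$ and $\theta$-related tuples $\bw$. One of these polynomials distinguishes $s$ from $v$, so all of them do. In at least one of the two components, $(g_{[m]},h_{[m]})$ equals $(g,h)$. In that component $u$ produces matrices $g',h'$ that agree away from $\one$, and $(g'_\one,h'_\one)$ is a nontrivial image of $(s,v)$. One of $g',h'$ equals $\rho_i^1g$ for some $i\in 2$, and so has constant $(i)$-lines. The other then shows that $(g'_\one,h'_\one)\in P_i(\theta,\theta)=P_1(\theta,\theta)$.

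\emph{Step 2: we may assume that $\com(s,v)\in M(\theta,\theta)$.}
By Step 1 there are a polynomial $t$ and tuples $\ba\equiv_\theta\bb$ and $\bc\equiv_\theta\bd$ with
\[
t(\ba,\bc)=t(\ba,\bd),\qquad t(\bb,\bc)=s,\qquad t(\bb,\bd)=v.
\]
Lemma \ref{cancel}, with $\bx'=\bb$ and $\by=\bc$, gives a polynomial $q_1(z,\bx)$ such that $q_1(t(\bx,\bc),\bx)=s$ for all $\bx$, and $q_1(v,\bb)\ne q_1(s,\bb)=s$. Replace $t$ by $q_1(t(\bx,\by),\bx)$ and $v$ by $q_1(v,\bb)$. Now
\[
t(\ba,\bc)=t(\ba,\bd)=t(\bb,\bc)=s,\qquad t(\bb,\bd)=v.
\]

\emph{Step 3: construction of the shift polynomial.}
Apply Lemma \ref{cancel} to this $t$, with $\bc$ and $\bd$ interchanged. We obtain a polynomial $q_2(z,\bx)$ with $q_2(t(\bx,\bd),\bx)=v$ for all $\bx$, and
\[
q_2(s,\ba)=q_2(v,\bb)\ne q_2(s,\bb).
\]
Thus there are a term $r(x,\by)$, in which $x$ is a single variable, and tuples $\bc'\equiv_\theta\bd'$ with $r(s,\bd')=r(v,\bc')\ne r(s,\bc')$. The pair $(r(s,\bc'),r(s,\bd'))$ is an image of $(s,v)$, so $\theta$ centralizes it. A last application of Lemma \ref{cancel} gives a term $q$ satisfying $q(r(x,\by),x,x',\by)\approx r(x',\by)$, such that $q(z,s,s,\bc')$ distinguishes $r(s,\bc')$ from $r(v,\bc')$. Because the right side of the identity does not involve $x$,
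\[
p(z,w_1,w_2,w_3,w_4)=q(r(z,\bc'),w_2,s,\bc')
\]
is a shift polynomial. It separates $(s,v)$.
\end{proof}

\section{Symmetry of Higher Commutator}

In Sections 3--5 we fix one of the hypotheses (V) and (T). To treat them together, put
\[
N(T)=\begin{cases}D(T)&\text{under (V)},\\ H(T)&\text{under (T)}.\end{cases}
\]
In both cases $N(T)$ is a tolerance that does not depend on the order of $T$, and $N(T)\subseteq N(T_I)$. We first relate $N(T)$ to the binary commutator. Under (V) we use the familiar device of commutator equations in a free algebra; see \cite{cz}.

\begin{lem}\label{free}
Let $(s,v)\in D(T)$ and $\gamma_1,\dots,\gamma_m\in\Con(\A)$, with $m\ge1$. There are $\F\in\var$, a surjective homomorphism $\phi:\F\to\A$, and congruences $\alpha=\Cg(x,x')$ and $\beta_1,\dots,\beta_m$ of $\F$ such that $\phi(x)=s$, $\phi(x')=v$, $\phi(\beta_i)=\gamma_i$, and
\[
\phi(\alpha\wedge\beta_1\wedge\dots\wedge\beta_m)\subseteq D(T,\gamma_1,\dots,\gamma_m).
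\]
\end{lem}

\begin{proof}
Let $\F$ be free on $x,x'$ and on variables $y_{iab},y'_{iab}$ for $(a,b)\in\gamma_i$. Let $\phi$ send these to $s,v,a,b$, and let $\beta_i$ be generated by the pairs $(y_{iab},y'_{iab})$. Take $(q,q')$ in the displayed meet. Then $q\approx q'$ becomes an identity of $\var$ if we identify $x'$ with $x$, or if for one $i$ we identify every $y'_{iab}$ with $y_{iab}$.

Evaluate $q$ and $q'$ in $M(T,\gamma_1,\dots,\gamma_m)$ as follows. For $x,x'$ use witnesses of $(s,v)\in D(T)$, extended to be independent of the new coordinates. For $y_{iab}$ use the constant cube $a$. For $y'_{iab}$ use the cube that changes from $a$ to $b$ along the coordinate of $\gamma_i$. The two resulting matrices agree away from $\one$, and their values at $\one$ are $\phi(q)$ and $\phi(q')$.
\end{proof}

\begin{lem}\label{N}
Let $(s,v)\in N(T)$ be nontrivial, and let $\gamma\in\Con(\A)$.
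\begin{enumerate}
\item[\textup{(a)}] If $S\subseteq k$, $|S|\ge2$, and $\theta_i$ centralizes $(s,v)$ for all $i\in S$, then $(s,v)$ is $\bigvee_{i\in S}\theta_i$-flexible.
\item[\textup{(b)}] $[\Cg(s,v),\gamma]\le\Cg(N(T,\gamma))$.
\item[\textup{(c)}] Suppose that $\gamma$ does not centralize $(s,v)$. After possibly interchanging $s$ and $v$, there are a polynomial $p$ and tuples $\ba\equiv_\gamma\bb$ such that $p(s,\ba)=p(s,\bb)$ and $(p(v,\ba),p(v,\bb))$ is a nontrivial pair of $N(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (c) we have $[\gamma,\Cg(s,v)]\ne0$, so $[\Cg(s,v),\gamma]\ne0$ by binary symmetry.

Assume (T). Then (a) follows from Lemma \ref{flexT} and (b) from Proposition \ref{hyp}. For (c), Remark \ref{basic}(b) gives $(s,v)\notin(0:\gamma)$, which provides $p,\ba,\bb$. The new pair lies in $\Cg(s,v)\le H(T)$.

Assume (V). Then (a) follows from Proposition \ref{flexV}, since $D(T)\subseteq D(\theta,\theta)$ for $\theta=\bigvee_{i\in S}\theta_i$. Take $\phi,\alpha,\beta$ from Lemma \ref{free} with $m=1$ and $\gamma_1=\gamma$. By binary (6), $\phi([\alpha,\beta])$ generates $[\Cg(s,v),\gamma]$, which proves (b). For (c), put $\epsilon=\ker\phi\wedge\alpha\wedge\beta$. As $[\alpha,\beta]\not\le\ker\phi$, we have $(x,x')\notin(\epsilon:\beta)$. After possibly interchanging $x$ and $x'$, there are a polynomial $q$ of $\F$ and $\bc\equiv_\beta\bd$ with
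\[
(q(x,\bc),q(x,\bd))\in\epsilon,\qquad (q(x',\bc),q(x',\bd))\notin\epsilon.
\]
Since $\epsilon\le\alpha$, the second pair lies in $\alpha\wedge\beta$, and hence not in $\ker\phi$. So $\phi$ sends it to a nontrivial pair of $D(T,\gamma)\subseteq D(T)$. Applying $\phi$ to $q,\bc,\bd$ proves (c).
\end{proof}

\begin{prop}\label{zero}
If $C(T;j;0)$ holds for some $j\in k$, then $N(T)=0$.
\end{prop}

\begin{proof}
Suppose that $N(T)\ne0$. We show that $P_j(T)\ne0$. Call the set of $i$ such that $\theta_i$ centralizes a given pair the \emph{type} of that pair. Choose a nontrivial $(s,v)\in N(T)$ whose type $S$ has the largest possible size. All nontrivial pairs of $\Tol(s,v)$ then have type $S$. If $S\ne\emptyset$, we may assume that
\[
\com(s,v),\ \com(v,s)\in M(T_S).
\]
This is automatic if $|S|=1$. If $|S|\ge2$, it is achieved by passing to an image, using Lemmas \ref{N}(a) and \ref{flat}. So if $j\in S$, we are done by Lemma \ref{nest} with $I=S$.

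Suppose that $j\notin S$. Take $p,\ba,\bb$ from Lemma \ref{N}(c) with $\gamma=\theta_j$, and put $(s',v')=(p(v,\ba),p(v,\bb))\in N(T)$. Choose a nontrivial $(s'',v'')\in\Tol(s',v')$ whose type $S'$ has the largest possible size. All nontrivial pairs of $\Tol(s'',v'')$ have type $S'$. By Lemma \ref{nest} it suffices to show that the tolerance $P_j(T_{S'\cup\{j\}})$ contains $(s',v')$, and hence $(s'',v'')$.

If $|S'|\le1$, this follows from $p(s,\ba)=p(s,\bb)$, because $(s,v)$ lies in every $\theta_i$. If $|S'|\ge2$, then $(s'',v'')$ is flexible for $\bigvee_{i\in S'}\theta_i$. It lies in $\Cg(s,v)=\widehat Q$, where $Q=\Tol(s,v)$. The one-dimensional case of Lemma \ref{flat} gives a nontrivial image of $(s'',v'')$ in $Q$. That image has both type $S$ and type $S'$, so $S=S'$. Now the matrix
\[
\big(p(\com(s,v),\ba),\ p(\com(s,v),\bb)\big)_j\in M(T_{S\cup\{j\}})
\]
has constant supporting $(j)$-lines and pivot line $(s',v')$.
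\end{proof}

\begin{thm}\label{sym}
For all $j,l\in k$ we have $N(T)\subseteq[T]_j=[T]_l$. In particular, \textup{(4)} holds.
\end{thm}

\begin{proof}
Let $\delta=[T]_j$. Since $\delta\le\theta_i$ for all $i$, the condition $C(T/\delta;j;0)$ holds. By Proposition \ref{zero}, $N(T/\delta)=0$. Hence $N(T)\subseteq\delta$ and $P_l(T/\delta)=0$. The latter gives $[T]_l\le[T]_j$. Finally, $[T]_j$ is by definition unaffected by the order of the other $k-1$ congruences.
\end{proof}

\section{Generators and the Two Term Condition}

We next show that $N(T)$ generates $[T]$, and that $T$ is centralized in every quotient in which $N(T)$ is collapsed. The first lemma discards the congruences that fail to centralize the monolith of a subdirectly irreducible quotient.

\begin{lem}\label{discard}
Let $\delta$ be maximal among the congruences omitting a pair $(s,v)$, and put $\mu=\delta\vee\Cg(s,v)$. Let $I\subseteq k$ be nonempty and contain every $i$ with $[\theta_i,\mu]\le\delta$. If $N(T)\subseteq\delta$, then $N(T_I)\subseteq\delta$.
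\end{lem}

\begin{proof}
Suppose that $(a,b)\in N(T_I)\setminus\delta$, and let $i\notin I$. By maximality, $\Cg(a,b)\vee\delta\ge\mu$. Binary (4) and (6) give
\[
[\Cg(a,b),\theta_i]\vee\delta=[\Cg(a,b)\vee\delta,\theta_i]\vee\delta\ge[\theta_i,\mu]\vee\delta>\delta.
\]
By Lemma \ref{N}(b), $N(T_{I\cup\{i\}})\not\subseteq\delta$. Repeating this gives $N(T)\not\subseteq\delta$.
\end{proof}

\begin{prop}\label{stable}
If $N(T)\subseteq\delta$, then $N(T/\delta)=0$.
\end{prop}

\begin{proof}
Suppose that $(s/\delta,v/\delta)$ is a nontrivial pair of $N(T/\delta)$. This remains true when we enlarge $\delta$, by Zorn's lemma, to a maximal congruence omitting $(s,v)$. Put $\mu=\delta\vee\Cg(s,v)$ and $S=\{i:[\theta_i,\mu]\le\delta\}$.

If $|S|\le1$, apply Lemma \ref{discard} to a singleton $\{i\}\supseteq S$. It gives $\theta_i\le\delta$, which forces $N(T/\delta)=0$, a contradiction. So $|S|\ge2$. By binary (6), every entry of $T_S/\delta$ centralizes $(s/\delta,v/\delta)$. By Lemma \ref{N}(a), this pair is flexible for their join, and it lies in $H(T_S/\delta)$. Lemma \ref{lift} gives $N(T_S)\not\subseteq\delta$, contrary to Lemma \ref{discard}.
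\end{proof}

\begin{thm}\label{gen}
We have $[T]=\Cg(N(T))$. For every $\delta\in\Con(\A)$, the four conditions
\[
[T]\le\delta,\qquad C_{tt}(T/\delta;0),\qquad C_{tt}(T;\delta),\qquad C(T;\delta)
\]
are equivalent. In particular, \textup{(7)} and \textup{(9)} hold.
\end{thm}

\begin{proof}
By Theorem \ref{sym}, $[T]\le\delta$ implies $N(T)\subseteq\delta$. By Proposition \ref{stable}, this implies $D(T/\delta)=0$, which is $C_{tt}(T/\delta;0)$. That condition implies in turn $C_{tt}(T;\delta)$, $C(T;\delta)$ and $[T]\le\delta$. So all four conditions are equivalent to $N(T)\subseteq\delta$.
\end{proof}

\section{Additivity and Homomorphism Property}

\begin{prop}\label{hom}
Property \textup{(6)} holds in every arity.
\end{prop}

\begin{proof}
By Theorem \ref{gen}, $[T]\le\delta$ implies $[T/\delta]=0$. Apply Remark \ref{basic}(a).
\end{proof}

By symmetry it is enough to prove additivity in the last argument. Once the noncentralizing congruences have been discarded, we can use Moorhead's argument with a chain of matrices \cite[Section 5]{moor}.

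\begin{prop}\label{add}
Let $T$ have length $k\ge1$, and let $\gamma=\bigvee_\lambda\gamma_\lambda$. Then $[T,\gamma]=\bigvee_\lambda[T,\gamma_\lambda]$.
\end{prop}

\begin{proof}
One inclusion is (2). If the other fails, Theorem \ref{gen} gives a pair $(s,v)\in N(T,\gamma)$ outside the right side. Factor by a maximal congruence that contains the right side and omits $(s,v)$. By Proposition \ref{hom}, we may thus assume that $\A$ has monolith $\mu=\Cg(s,v)$ and that $[T,\gamma_\lambda]=0$ for all $\lambda$. Then $N(T,\gamma_\lambda)=0$ for all $\lambda$.

If $[\gamma_\lambda,\mu]\ne0$ for some $\lambda$, then Lemma \ref{discard} applied to $(T,\gamma_\lambda)$ gives $N(T)=0$. This is impossible, as $(s,v)\in N(T)$. So every $\gamma_\lambda$ centralizes $(s,v)$, and therefore $\gamma$ does too. Put $S=\{i\in k:[\theta_i,\mu]=0\}$. By Lemma \ref{discard},
\[
N(T_S,\gamma_\lambda)=0\quad\text{for all }\lambda.
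\]
If $S$ were empty, this would say that $\gamma=0$. So we can choose $l\in S$. By Lemmas \ref{N}(a) and \ref{flat}, there is a flexible pair $(s',v')$ with $\com(s',v')\in M(T_S,\gamma)$.

The two $\gamma$-related tuples that define this matrix are joined by a finite chain, each step of which lies in some $\gamma_\lambda$. Substituting the tuples of this chain gives $T_S$-matrices $h^0,\dots,h^n$. Here $h^0$ is constant, $h^n=\com(s',v')$, and each two consecutive ones are the faces of a $(T_S,\gamma_\lambda)$-matrix for some $\lambda$.

Let $R$ be the map of Lemma \ref{rot} for the coordinates $S$, the coordinate $l$, the pair $(s',v')$, and $\delta=0$. Since $R$ is composed of polynomials and the maps $\rho_i^0,\rho_i^1,\sigma_i$ with $i\in S$, the cubes $R(h^m)$ and $R(h^{m+1})$ are again the faces of a $(T_S,\gamma_\lambda)$-matrix. Each $R(h^m)$ has constant supporting $(l)$-lines, and $R(h^0)$ is a constant cube. Since $P_l(T_S,\gamma_\lambda)=0$, induction on $m$ shows that every $R(h^m)$ has a constant pivot line. For $m=n$ this contradicts Lemma \ref{rot}(b).
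\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only (8) remains. Under (T), Theorem \ref{gen} gives $[T]=H(T)$, so (8) follows from Proposition \ref{hyp}. Under (V), let $U=(\gamma_1,\dots,\gamma_m)$. By Theorem \ref{gen} and additivity,
\[
[[T],U]=\bigvee_{(s,v)\in D(T)}[\Cg(s,v),U].
\]
Use the notation of Lemma \ref{free}. By Proposition \ref{hom}, applied to $\F$, the congruence $[\Cg(s,v),U]$ is generated by $\phi([\alpha,\beta_1,\dots,\beta_m])$. This set lies in $D(T,U)\subseteq[T,U]$.
\end{proof}

\section{Taylor Algebras and Modularity}

In this section $\var$ has a Taylor term, and we no longer assume (V) or (T). When $\delta$ is understood, we write $\bar\alpha$ for $(\alpha\vee\delta)/\delta$. The binary case of the following lemma is due to Kearnes and Kiss \cite{kk}.

\begin{lem}\label{pent}
Suppose that $\delta<\alpha\le\beta\vee\delta$ and $\alpha\wedge\beta\le\delta$ in $\Con(\A)$. For every $k\ge2$, the $k$-ary condition $C(\beta,\dots,\beta,\alpha;\delta)$ fails. Consequently the $k$-ary commutator of $\A$ satisfies none of \textup{(6), (7), (9)}.
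\end{lem}

\begin{proof}
Let $Q$ be the image of $\beta$ in $\A/\delta$. It is a tolerance with $\widehat Q=\bar\beta\ge\bar\alpha$, and $Q\cap\bar\alpha=0$ because $\alpha\wedge\beta\le\delta\le\alpha$. A nontrivial pair of $\bar\alpha$ centralized by $\bar\beta$ would, by Lemmas \ref{flexT} and \ref{flat}, have a nontrivial image in $Q\cap\bar\alpha$. So there is no such pair.

Now carry out the construction of Lemma \ref{nest}, starting from any nontrivial pair of $\bar\alpha$. At each step the tuples $\ba,\bb$ are joined by a chain of $Q$-related tuples, so they may be chosen $Q$-related. The resulting cube is then the image of a $(\beta,\dots,\beta,\alpha)$-matrix of $\A$, and this matrix violates $C(\beta,\dots,\beta,\alpha;\delta)$.

As $[\beta,\dots,\beta,\alpha]\le\alpha\wedge\beta\le\delta$, property (7) fails, and so does (6). On the other hand, $C(\alpha,\beta,\dots,\beta;\delta)$ holds: a pivot line that is $\alpha$-related to a $\delta$-pair lies in $\alpha\wedge\beta$. Since $C_{tt}$ is symmetric, (9) fails as well.
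\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(a) Modularity follows from Lemma \ref{pent}. By Theorem \ref{main} it remains to verify the condition of Remark \ref{basic}(c). Let $[\alpha,\beta]\le\delta$. By (3) and (4), the $k$-ary commutators $[\alpha,\dots,\alpha,\beta]$ and $[\beta,\dots,\beta,\alpha]$ lie below $\delta$. By (6),
\[
[\bar\alpha,\dots,\bar\alpha,\bar\beta]=[\bar\beta,\dots,\bar\beta,\bar\alpha]=0.
\]
Suppose that $(s,v)\in H(\bar\alpha,\bar\beta)$ is nontrivial. By Lemma \ref{nest} with $I=\{k-1\}$, some nontrivial $(s',v')\in\Tol(s,v)$ is centralized by $\bar\alpha$. For the same reason, some nontrivial pair of $\Tol(s',v')$ is centralized by $\bar\beta$ as well. By Lemma \ref{flexT} that pair is $(\bar\alpha\vee\bar\beta)$-flexible. Lemma \ref{lift} now gives $[\alpha,\beta]\not\le\delta$, a contradiction. Hence $H(\bar\alpha,\bar\beta)=0$, and $C(\beta,\alpha;\delta)$ follows.

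(b) One direction is in (a). For the other, let $\Con(\A)$ be modular and let $d$ be a difference term. We verify the condition of Remark \ref{basic}(c) by a standard kind of binary computation; compare \cite{lip,kdiff}. Let $[\alpha,\beta]\le\delta$, let $\ba\equiv_\alpha\bb$ and $\bc\equiv_\beta\be$, and let $p$ be a polynomial with $p(\ba,\bc)\equiv_\delta p(\bb,\bc)$. Put $s=p(\ba,\be)$ and $v=p(\bb,\be)$. We must show that $s\equiv_\delta v$.

The polynomial $q(\bx,\by)=d(p(\bx,\by),p(\ba,\by),s)$ satisfies $q(\ba,\bc)=s=q(\ba,\be)$. Therefore
\[
d(v,s,s)=q(\bb,\be)\equiv_{[\alpha,\beta]}q(\bb,\bc)\equiv_\delta s.
\]
Put $\gamma=\alpha\wedge\beta$. By modularity,
\[
(s,v)\in\alpha\wedge(\beta\vee(\alpha\wedge\delta))=\gamma\vee(\alpha\wedge\delta).
\]
Let $Q$ be the image of $\gamma$ in $\A/\delta$. Since $[\gamma,\gamma]\le\delta$, we have $d(x,y,y)=x$ for $(x,y)\in Q$. So $Q$ is transitive: if $(x,y),(y,z)\in Q$, then $(x,z)=(d(x,y,y),d(y,y,z))\in Q$. It follows that $(v/\delta,s/\delta)\in Q$, whence $v\equiv_\delta d(v,s,s)\equiv_\delta s$.

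(c) If $\var$ is not modular, then some $\A\in\var$ has congruences as in Lemma \ref{pent}, so (6), (7) and (9) fail. For (5) we adapt a diagonal argument of Kearnes \cite{krel}. Regard the image $Q$ of $\beta$ as a subalgebra of $(\A/\delta)^2$. Let $\eta_0,\eta_1$ be its projection kernels, let $\eta=\eta_0\vee\eta_1$, and let $\zeta$ be the restriction of $\bar\alpha\times\bar\alpha$ to $Q$. Since $Q\cap\bar\alpha=0$, the diagonal is a union of $\zeta$-classes. So every diagonal element is a singleton class of $(\eta_0\wedge\zeta)\vee(\eta_1\wedge\zeta)$. If (5) holds, this congruence contains $[\eta,\dots,\eta,\zeta]$.

However, the diagonal embedding sends $\bar\beta$ into $\eta$ and $\bar\alpha$ into $\zeta$. So it sends $P_{k-1}(\bar\beta,\dots,\bar\beta,\bar\alpha)$ into $[\eta,\dots,\eta,\zeta]$. The former contains a nontrivial pair by Lemma \ref{pent}, a contradiction.
\end{proof}

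\section{Examples}

The first example shows that (9) cannot be replaced by (4) in hypothesis (V). It also shows that the Taylor term cannot be omitted from (T).

\begin{prop}
There is a six-element algebra whose ternary commutator is not symmetric, although the binary commutator satisfies \textup{(4)--(7)} throughout the variety it generates.
\end{prop}

\begin{proof}
Let $A=\{0,1\}^2\cup\{*,e\}$. Let $\pi:A\to\{0,1\}^2$ be the retraction with $\pi(*)=(1,1)$ and $\pi(e)=(0,0)$. Let $x\cdot y$ have the first coordinate of $\pi(x)$ and the second coordinate of $\pi(y)$. Let $x\circ y=x\cdot y$, except that the value $(1,1)$ is replaced by $*$. Let $p(x,y,z)$ equal $y$ if $x=e$ and $z$ otherwise. Put $\A=(A;\cdot,\circ,p)$, and let $\var$ be the variety it generates.

For all $\bullet,\diamond\in\{\cdot,\circ\}$ we have the identities
\[
(x\bullet y)\diamond z\approx x\diamond z\approx x\diamond(y\bullet z).
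\]
They reduce every $\{\cdot,\circ\}$-term to a variable or a single product. They also show that $a\diamond c=a\diamond d$ implies $b\diamond c=b\diamond d$, and dually. So the $\{\cdot,\circ\}$-reduct of every member of $\var$ is abelian.

In $\A$ each $p(a,-,-)$ is a projection, so throughout $\var$ it satisfies the identities of a decomposition operation. In a subdirectly irreducible member it is therefore a projection. Call two elements of such a member \emph{opposite} if they give different projections. We claim that $C(\alpha,\beta;\delta)$ holds in $\B\in\var$ if and only if the following does.
\begin{quote}
Whenever $\delta'\ge\delta$, the quotient $\B/\delta'$ is subdirectly irreducible, and one of $\alpha,\beta$ contains a pair that is opposite modulo $\delta'$, the other lies below $\delta'$.
\end{quote}
Suppose that $C(\alpha,\beta;\delta)$ holds. Let $(a,b)$ be such a pair, and let $(c,d)$ belong to the other congruence. The polynomial $q(x,y)=p(a,p(x,c,y),p(x,y,c))$ satisfies $q(a,y)=q(x,c)=c$. Hence $c\equiv_\delta q(b,d)\equiv_{\delta'}d$. Conversely, it suffices to check $C(\alpha,\beta;\delta')$ for each such $\delta'$. This is clear if $\alpha$ or $\beta$ lies below $\delta'$. Otherwise neither contains an opposite pair. Then, modulo $\delta'$, each occurrence of $p$ in a polynomial defining an $(\alpha,\beta)$-matrix acts as the same projection at all four vertices. The matrix is thus a matrix of the abelian reduct, which proves the claim.

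The quoted condition is symmetric in $\alpha,\beta$ and persists when $\delta$ increases. By Remark \ref{basic}, (4)--(7) hold for the binary commutator.

Let $\theta\in\Con(\A)$ have the classes $\{e\}$ and $A\setminus\{e\}$. In a $(\theta,\theta)$-matrix each occurrence of $p$ again acts as a single projection, so $[1_A,\theta,\theta]\le[\theta,\theta]=0$. Now consider $p(z,x\cdot y,x\circ y)$, where $x$ and $y$ change from $(0,0)$ to $(1,1)$ and $z$ changes from $e$ to $(0,0)$. In the direction of $z$ the supporting lines are constant and the pivot line is $((1,1),*)$. So $[\theta,\theta,1_A]\ne0$.
\end{proof}

If $\cdot$ and $\circ$ are deleted, the abelian reducts are sets, and the same proof gives (9) as well. So $(A;p)$ generates a variety to which Theorem \ref{main} applies through (V). This variety has no Taylor term, since $p$ is a projection on $A\setminus\{e\}$. It has nonzero commutators of every arity, since $p(x,y,*)$ is a semilattice operation on $\{e,*\}$.

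The second example shows that (V) cannot be weakened to a hypothesis on a single algebra.

\begin{prop}
There is a finite algebra whose binary commutator satisfies \textup{(4)--(9)} and whose ternary commutator is not symmetric.
\end{prop}

\begin{proof}
Let $A$ be the disjoint union of $\{1,2\}$ and a $24$-element set $Y$. Let $\pi:A\to\{0,1,2\}$ fix $1,2$ and send $Y$ to $0$. Choose $f:\{0,1,2\}^3\to Y$ whose only coincidences are
\[
f(i,j,0)=f(i,j,2)\quad\text{for }(i,j)=(0,0),(0,1),(1,0).
\]
The operations of $\A$ are $f(\pi x,\pi y,\pi z)$, all $g(\pi x,\pi y)$ with $g:\{0,1,2\}^2\to Y$, and all permutations of $A$ that fix $1$ and $2$. Then $\mu=\ker\pi$ is the monolith, and every equivalence relation above $\mu$ is a congruence. Each polynomial is either a permutation applied to one variable, or a $Y$-valued function of the $\pi$-values of at most three variables. If it depends on three variables, it is $f$ followed by a permutation.

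If $\delta\ge\mu$, $\alpha\le\mu$ or $\beta\le\mu$, then each $(\alpha,\beta)$-matrix depends on at most one coordinate modulo $\delta$. So $C_{tt}(\alpha,\beta;\delta)$ holds. Otherwise $\delta=0$ and $\alpha,\beta>\mu$, and a suitable $g$ violates $C(\alpha,\beta;0)$. With Remark \ref{basic}, this gives (4)--(9) for the binary commutator.

Let $\alpha$ and $\beta$ be the congruences above $\mu$ that identify the $\pi$-value $0$ with $1$ and with $2$, respectively. The coincidences of $f$ show that $[\alpha,\alpha,\beta]\ne0$. A matrix violating $C(\beta,\alpha,\alpha;0)$ would depend on all three coordinates. It would therefore come from $f$, with each coordinate controlling one argument. Along its last coordinate one argument changes between $0$ and $1$, so none of the lines in that direction would be constant. Hence $[\beta,\alpha,\alpha]=0$.
\end{proof}

\end{document}
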